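\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[prop]{Example}

\newcommand{\A}{A_{2n-1}^{(1)}}
\newcommand{\At}{A_{2n}^{(2)}}
\newcommand{\Atd}{A_{2n}^{(2)\dagger}}
\newcommand{\Cn}{C_n^{(1)}}
\newcommand{\Dt}{D_{n+1}^{(2)}}
\newcommand{\Path}{\mathcal{P}}
\newcommand{\RC}{\mathrm{RC}}
\newcommand{\Rt}{\tilde{R}}
\newcommand{\Vh}{\widehat{V}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\phib}{\overline{\phi}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\inner}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Virtual crystals and folded rigged configurations]
{Virtual crystals and folded rigged configurations of type $\Dt$, $\At$,
and $\Cn$: a short proof}
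\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 17B37 05E10; Secondary 05A19 82B23}
\keywords{Crystal bases, virtual crystals, rigged configurations,
fermionic formulas}

\begin{abstract}
Okado, Schilling and Shimozono determined the rigged configurations of type
$\A$ that correspond to tensor products of single column virtual crystals of
types $\Dt$, $\At$ and $\Cn$. We give a short proof of their theorem. The
induction removes the rightmost tensor factor, where the bijection with rigged
configurations does almost nothing, and uses crystal operators to return to a
highest weight vector. The only result on rigged configurations that we assume
is that the algorithm of Kirillov, Schilling and Shimozono is a well-defined
bijection. The same argument applies to type $\Atd$.
\end{abstract}

\maketitle

\section{Introduction}

Rigged configurations entered combinatorics through the work of Kerov, Kirillov
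and Reshetikhin \cite{KKR} on the Bethe Ansatz. Kirillov, Schilling and
Shimozono \cite{KSS} matched them, by an explicit bijection $\phib$, with the
highest weight vectors in an arbitrary tensor product of Kirillov--Reshetikhin
crystals of type $A$. Their bijection accounts for the type $A$ case of the
fermionic formulas of \cite{HKOTT,HKOTY}.

\subsection{Virtual crystals}
Okado, Schilling and Shimozono \cite{OSS} reached the types $\Dt$, $\At$ and
$\Cn$ by means of virtual crystals, which are subsets of crystals of type $\A$.
Their main theorem \cite[Theorem 7.1]{OSS} concerns tensor products of single
columns. It says that a highest weight vector lies in the virtual crystal
exactly when its rigged configuration is \emph{folded}: the sequence of rigged
partitions is symmetric, and the middle one obeys a parity condition.

In \cite{OSS} the symmetry is deduced from a duality theorem for $\phib$. The
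parity condition is obtained by following the algorithm through the two columns
of the leftmost tensor factor and pairing the strings that they select. This
takes a long intertwined induction, and the converse requires a similar analysis
of the inverse algorithm. Single rows were later treated in \cite{SSh}, and
Okado, Schilling and Scrimshaw \cite{OSSc} treated all rectangles in all
nonexceptional types. These proofs also work at the leftmost factor, whose
removal and splitting must be realized in the ambient type.

\subsection{Removing the rightmost factor}
We work at the other end. If $b\otimes v$ is a highest weight vector, then so is
$v$. For the few $v$ that occur, $\phib(b\otimes v)$ is obtained from $\phib(b)$
by shifting labels and adjoining known strings, and the effect on symmetry and
parity can be read off. Now $b$ need not be a highest weight vector. But the
virtual crystal operators preserve both sides of the equivalence to be proved,
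so we may raise $b$ and repeat.

This gives both inclusions at once, in all three types. It also gives the single
column case of the analogous statement for $\Atd$ \cite[Conjecture 7.3]{OSS}.
No selected strings have to be paired. We do not use the duality, evacuation,
transposition or embedding theorems for $\phib$, its invariance under the
combinatorial $R$-matrix, or any description of crystals of types $B_n$ and
$C_n$. From \cite{OSS} we assume only definitions. Wider virtual crystals, for
which we refer to \cite{OSSc}, are not considered.

\subsection{Crystal operators on rigged configurations}
The tools have the following sources. Schilling \cite{S1} defined crystal
operators $f_a$ on rigged configurations, and Deka and Schilling \cite{DS}
proved that the bijection commutes with them. Since that theorem carries real
weight here, we prove it too. We derive it from relations of Kashiwara--Saito
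type \cite{KS} between the $f_a$ and a second family $f_a^*$. This family and
these relations are due, in the setting of $B(\infty)$, to Salisbury and
Scrimshaw \cite{SaSc}, who also pointed out the resemblance to the steps of the
bijection; see also \cite{Sc}. That the virtual operators preserve folded
configurations is known from \cite{S2,SSc}. Padding a path on the right to make
it a highest weight vector is a standard device for box-ball systems; see for
instance \cite{Sa}. Our contribution is the induction that combines these tools,
together with short proofs of them.

\subsection{Content of the paper}
Section \ref{sec:A} fixes conventions for type $A$. Section \ref{sec:RC} recalls
the bijection and describes its behavior under crystal operators and under
removal of the rightmost factor. Section \ref{sec:virtual} establishes the two
properties of virtual crystals that we need. The main theorem, Theorem
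\ref{thm:main}, is stated and proved in Section \ref{sec:main}.

\section{Crystals of type $\A$}\label{sec:A}

\subsection{Paths}
Write $[i,j]=\{i,i+1,\dots,j\}$ and $[j]=[1,j]$, and let $\chi(\cdot)$ be $1$ on
true statements and $0$ on false ones. For $0<r<2n$ the crystal $B^{r,s}$
consists of the semistandard tableaux with $r$ rows, $s$ columns and entries in
$[2n]$. Its operators $e_a,f_a$ and string lengths $\eps_a,\varphi_a$ are
indexed by $a\in\Z/2n\Z$. The indices $0<a<2n$ are called classical. We regard
an element of $B^{r,1}$ as a subset of $[2n]$, in which $f_a$ replaces $a$ by
$a+1$ (modulo $2n$) if this is possible. Tensor products follow the convention
of \cite{OSS}:
\begin{equation}\label{eq:tensor}
f_a(b_2\otimes b_1)=
\begin{cases}
f_ab_2\otimes b_1&\text{if $\eps_a(b_2)\ge\varphi_a(b_1)$,}\\
b_2\otimes f_ab_1&\text{otherwise.}
\end{cases}
\end{equation}

A \emph{path} is an element of
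$B_R=B^{r_L,s_L}\otimes\dots\otimes B^{r_1,s_1}$, where $R$ is the list of
rectangles $r_i\times s_i$. It is \emph{highest} if $\eps_a=0$ for all classical
$a$. Thus $b\otimes v$ is highest if and only if
\begin{equation}\label{eq:highest}
\text{$v$ is highest and $\eps_a(b)\le\inner{h_a}{\wt\,v}$ for $0<a<2n$.}
\end{equation}
A \emph{vacuum} is a path in which every entry equals the index of its row. It
is highest, and in a single factor $B^{r,s}$ it is the only highest path.

\subsection{Partial paths}\label{sec:partial}
The word of a path lists its factors from left to right, each factor by rows
from bottom to top, and each row from left to right. The classical operators act
on a path as they act on its word, viewed as a tensor product of letters. A
\emph{partial path} is a suffix $w$ of the word of some $b\in B_R$, each letter
remembering its cell.

Let $a$ be classical. By \eqref{eq:tensor}, as $b$ climbs to the top of its
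$a$-string, its suffix climbs to the top of the $a$-string of $w$. So partial
paths are closed under $e_a$, and if $\eps_a(w)=0$ then $b$ can be chosen with
$\eps_a(b)=0$.

\section{Rigged configurations}\label{sec:RC}

In this section all indices $a,c$ are classical, and $(C_{ac})$ is the Cartan
matrix of type $A_{2n-1}$.

\subsection{Definition of rigged configurations}
A \emph{labeled configuration} $x$ consists of a list of rectangles and, for
each $a$, a finite multiset $x^{(a)}$ of \emph{strings} $(i,p)$ with length
$i\ge1$ and label $p\in\Z$. By convention $x^{(a)}$ also contains infinitely
many empty strings $(0,0)$. The vacancy numbers are
\begin{equation*}
P_i^{(a)}(x)=\sum_{\text{rectangles }a\times s}\min(i,s)
-\sum_c C_{ac}\sum_{(j,p)\in x^{(c)}}\min(i,j)\qquad(i\ge0),
\end{equation*}
and $P_\infty^{(a)}$ is their value for large $i$. The \emph{colabel} of
$(i,p)\in x^{(a)}$ is $P_i^{(a)}-p$. A string of colabel $0$ is \emph{singular};
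this includes the empty strings. The set $\RC(R)$ of \emph{rigged
configurations} consists of those $x$ with rectangles $R$ whose vacancy numbers,
labels and colabels are all nonnegative. Labels are also called riggings.

Two facts are immediate from the definition. Lengthening a string of $x^{(a)}$
from $k$ to $k+1$ has the effect
\begin{equation}\label{eq:change}
P_i^{(c)}\longmapsto P_i^{(c)}-C_{ac}\,\chi(i>k).
\end{equation}
If $m_i^{(a)}$ counts the strings of length $i\ge1$ in $x^{(a)}$, with
$m_i^{(0)}=m_i^{(2n)}=0$, then
\begin{equation}\label{eq:concave}
2P_i^{(a)}-P_{i-1}^{(a)}-P_{i+1}^{(a)}\ge m_i^{(a-1)}-2m_i^{(a)}+m_i^{(a+1)}.
\end{equation}

\subsection{Bijection from paths to rigged configurations}
We attach a labeled configuration $\phib(w)$ to every partial path $w$, highest
or not. The empty word has no rectangles and only empty strings. Let $jw$ be a
partial path whose first letter $j$ lies in row $h$ of a factor of width $s$, in
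the $t$-th cell from the right. Note that $j\ge h$. Then $\phib(jw)$ is obtained
from $\phib(w)$ as follows.
\begin{enumerate}
\item Put $\ell_j=\infty$. For $a=j-1,j-2,\dots,h$ select a longest singular
string of $\phib(w)^{(a)}$ among those of length at most $\ell_{a+1}$, and call
its length $\ell_a$.
\item Update the list of rectangles. The current factor now contributes
$h\times t$ and $(h-1)\times(s-t)$, where empty rectangles are discarded.
\item Lengthen each selected string by one and make it singular. Keep the labels
of all other strings.
\end{enumerate}
These steps change $P_\infty^{(a)}$ by $\chi(j=a)-\chi(j=a+1)$, so that
\begin{equation}\label{eq:weight}
P_\infty^{(a)}(\phib(w))=\inner{h_a}{\wt\,w}=\varphi_a(w)-\eps_a(w).
\end{equation}
On highest paths this is the algorithm of \cite{KSS}, translated from
Littlewood--Richardson tableaux to paths. It is the map $\phib$ of
\cite[Section 5]{OSS}.

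\begin{theorem}[{\cite[Section 4]{KSS}}]\label{thm:KSS}
When the algorithm is run on a highest path, all labels and colabels are
nonnegative after each letter. The map $\phib$ is a bijection from the highest
paths in $B_R$ onto $\RC(R)$.
\end{theorem}

\subsection{The rightmost factor}

\begin{lemma}\label{lem:vacuum}
Let $w$ be a partial path and $u$ a vacuum. The strings of $\phib(w\otimes u)$
and $\phib(w)$ have the same lengths and colabels. In other words, each
$(i,p)\in\phib(w)^{(a)}$ is replaced by $(i,p+P_i^{(a)}(\phib(u)))$.
\end{lemma}

\begin{proof}
The letters of $u$ select no strings. Afterwards the selections depend only on
lengths and colabels. The colabel of an unselected string changes by the change
in its vacancy number, to which the rectangles of $u$ do not contribute.
\end{proof}

\begin{cor}\label{cor:signs}
For every partial path $w$ the colabels of $\phib(w)$ are nonnegative. If
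$\eps_a(w)=0$, so are the labels of $\phib(w)^{(a)}$.
\end{cor}

\begin{proof}
Extend $w$ to a path $b$, with $\eps_a(b)=0$ if $\eps_a(w)=0$. Let $u$ be a
tensor product of $\eps_c(b)$ copies of the column $[c]$ for each $c$. Then
$b\otimes u$ is highest by \eqref{eq:highest}. Apply Theorem \ref{thm:KSS} and
Lemma \ref{lem:vacuum}.
\end{proof}

Let $1\le r\le n$. By \eqref{eq:highest} the highest paths in
$B^{2n-r,1}\otimes B^{r,1}$ are
\begin{equation}\label{eq:vk}
v_k=\bigl([k]\cup[r+1,2n-k]\bigr)\otimes[r]\qquad(0\le k\le r).
\end{equation}
Their weights are distinct, and $v_k$ has the same $A_{2n-1}$-weight as the
vacuum $u_k=[2n-k]\otimes[k]$. Here $u_0$ means the empty path. Set
\[
d_a=\max\bigl(0,\min(a,2n-a,r)-k\bigr).
\]

\begin{lemma}\label{lem:right}
If $b\otimes v_k$ is highest, then $\phib(b\otimes v_k)^{(a)}$ is
$\phib(b\otimes u_k)^{(a)}$ together with $d_a$ extra strings $(1,0)$.
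\end{lemma}

\begin{proof}
Take the rectangles of $v_k$, and $d_a$ strings $(1,0)$ for each $a$. Since
\[
2d_a-d_{a-1}-d_{a+1}=\chi(a=r)+\chi(a=2n-r)-\chi(a=k)-\chi(a=2n-k),
\]
the result has the same vacancy numbers as $\phib(u_k)$. It is therefore a
rigged configuration, and it equals $\phib(v_k)$ by Theorem \ref{thm:KSS} and
\eqref{eq:weight}.

Now read the letters of $b$, starting once from $\phib(u_k)$ and once from
$\phib(v_k)$. As long as the two runs select the same lengths, they have the
same vacancy numbers and differ only by the extra strings. An extra string could
alter a selection only if, in the first run, $\ell_a=0$, $\ell_{a+1}\ge1$ and
$P_1^{(a)}=0$ for some $a$. In that step $P_1^{(a)}$ would lose $2$ and gain at
most $1$, the gain coming from the selection at $a-1$ if $a>h$ and from the
rectangles if $a=h$. The new singular string of length one would have a negative
label. This contradicts Theorem \ref{thm:KSS}, since $b\otimes u_k$ is highest
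by \eqref{eq:highest}.
\end{proof}

\subsection{Two families of operators}
For a labeled configuration $x$, let $-\eps_a(x)$ be the least label and
$-\eps_a^*(x)$ the least colabel in $x^{(a)}$, empty strings included. Following
\cite{S1,SaSc}, define two operators, neither of which changes the rectangles.
\begin{itemize}
\item $f_a$ selects a longest string of least label in $x^{(a)}$, lengthens it
by one and lowers its label by one. All other strings keep their colabels.
\item $f_a^*$ is defined in the same way with labels and colabels interchanged.
\end{itemize}
Suppose $f_a$ selects $(k,p)$. By \eqref{eq:change},
\begin{equation}\label{eq:f}
\parbox{.83\textwidth}{$f_a$ replaces $(k,p)$ by $(k+1,p-1)$, and subtracts
$C_{ac}$ from the label of every other string of $x^{(c)}$ that is longer than
$k$.}
\end{equation}
This rule does not involve the rectangles. The strings of $x^{(a)}$ longer than
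$k$ have labels at least $p+1$, so $(k+1,p-1)$ is a shortest string of least
label in $(f_ax)^{(a)}$. Hence
\begin{equation}\label{eq:inj}
\eps_a(f_ax)=\eps_a(x)+1,\qquad\text{and $f_a$ is injective.}
\end{equation}

Put $\kappa_a(x)=P_\infty^{(a)}(x)+\eps_a(x)+\eps_a^*(x)$. For the rigged
configuration model of $B(\infty)$ the next lemma is in \cite{SaSc}.

\begin{lemma}\label{lem:commute}
Let $x$ be a labeled configuration.
\begin{enumerate}
\item If $a\ne c$, then $f_af_c^*x=f_c^*f_ax$.
\item If $\kappa_a(x)=0$, then $f_ax=f_a^*x$.
\item If $\kappa_a(x)\ge2$, then $f_af_a^*x=f_a^*f_ax$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $f_a$ and $f_c^*$ select different strings, and that each can make
the same selection after the other has acted. Then they commute on $x$. Indeed,
in either order the first string has its label lowered by one, the second has
its colabel lowered by one, and all other labels change as in \eqref{eq:f}. This
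proves (1), because there $f_c^*$ keeps the labels of $x^{(a)}$ and $f_a$ keeps
the colabels of $x^{(c)}$.

For (2) and (3) put $D_i=P_i^{(a)}(x)+\eps_a(x)+\eps_a^*(x)$, so that
$D_\infty=\kappa_a(x)$. Define the \emph{type} of a string at the index $a$ to
be
\[
(\text{label}+\eps_a(x),\ \text{colabel}+\eps_a^*(x)),
\]
using the same two constants after operators have been applied. The type of a
string of length $i$ in $x^{(a)}$ is a pair of nonnegative integers with sum
$D_i$. If $f_a$ lengthens it, it acquires the type $(-1,D_{i+1}-1)$; if $f_a^*$
does, the type $(D_{i+1}-1,-1)$. By \eqref{eq:concave}, $D$ is concave on every
interval whose interior contains no length of a string of $x^{(a)}$.

(2) Let $\ell$ be the greatest length in $x^{(a)}$. For $i\ge\ell$, the
difference $D_{i+1}-D_i$ is at least the number of strings of $x^{(a\pm1)}$
longer than $i$. As $D_\ell\ge0=D_\infty$, we get $D_\ell=D_{\ell+1}=0$, and no
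string of $x^{(a\pm1)}$ is longer than $\ell$. So each operator takes a string
of length $\ell$ and type $(0,0)$, lengthens it, gives it the type $(-1,-1)$,
and changes nothing else.

(3) Let $f_a$ and $f_a^*$ select the lengths $k$ and $\ell$ in $x$. By the
symmetry between labels and colabels we may assume $k\le\ell$. A string of
$x^{(a)}$ of length $i>\ell$ has both entries of its type positive, so that
$D_i\ge2$.

\emph{Case 1: $D_{\ell+1}\ge2$, and the two selected strings can be chosen
distinct.} The string lengthened by $f_a^*$ gets a type with positive first
entry, so it does not disturb the selection of $f_a$. If $k=\ell$, the same
holds with the operators interchanged. If $k<\ell$, then $D$ is positive at the
next length after $k$ in $x^{(a)}$, so $D_{k+1}\ge1$ by concavity. The string
lengthened by $f_a$ then has length at most $\ell$ and a type with nonnegative
second entry, so it does not disturb the selection of $f_a^*$. The first
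paragraph applies.

\emph{Case 2: $D_{\ell+1}\le1$.} Let $q$ be the next length after $\ell$ in
$x^{(a)}$, or a large integer if there is none. Then $D_q\ge2$, so $q\ge\ell+2$,
and concavity on $[\ell,q]$ gives
\[
1\ge D_{\ell+1}-D_\ell\ge D_{\ell+2}-D_{\ell+1}\ge1.
\]
Hence $(D_\ell,D_{\ell+1},D_{\ell+2})=(0,1,2)$. It follows that $k=\ell$, and by
\eqref{eq:concave} that $x^{(a\pm1)}$ have no strings of length $\ell+1$. Now
$f_a$ produces a string of length $\ell+1$ and type $(-1,0)$. Then $f_a^*$
selects this string and gives it length $\ell+2$ and type $(-1,-1)$. By
\eqref{eq:change}, the label and the colabel of any other string change by equal
amounts. This description of $f_a^*f_ax$ is symmetric in labels and colabels, so
it also describes $f_af_a^*x$.

\emph{Case 3: $D_{\ell+1}\ge2$, and both operators must select the same string.}
This string has type $(0,0)$. So $D_\ell=0$, all strings of length $\ell$ in
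$x^{(a)}$ have this type, and therefore $\ell>0$ and $m_\ell^{(a)}=1$. Let
$q\ge0$ be the greatest length below $\ell$ in $x^{(a)}$. On $[q,\ell]$ the
function $D$ is concave, hence nonnegative. By \eqref{eq:concave},
\[
D_{\ell-1}+D_{\ell+1}+m_\ell^{(a-1)}+m_\ell^{(a+1)}\le2.
\]
Thus $D_{\ell+1}=2$ and the other three terms vanish. By concavity $D$ vanishes
on $[q,\ell]$, and by \eqref{eq:concave} $x^{(a\pm1)}$ have no strings with
length in $[q+1,\ell]$. Now $f_a$ gives the string of length $\ell$ the type
$(-1,1)$, so $f_a^*$ next selects a string of length $q$. Both lengthened
strings end with type $(-1,-1)$, and the label and the colabel of any other
string change by equal amounts. Again the description is symmetric.
\end{proof}

\subsection{Crystal operators under the bijection}

\begin{lemma}\label{lem:factor}
Let $jw$ be a partial path with $j$ in row $h$. Let $S$ update the rectangles as
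in step \textup{(2)} of the algorithm, keeping all labels. Then
\[
\phib(jw)=Sf_h^*f_{h+1}^*\cdots f_{j-1}^*\,\phib(w).
\]
\end{lemma}

\begin{proof}
We may assume $j>h$. By Corollary \ref{cor:signs}, $f_{j-1}^*$ selects a longest
singular string. Once $f_{a+1}^*$ has selected the length $\ell_{a+1}$, the
colabels at the index $a$ have risen by one for exactly the strings longer than
$\ell_{a+1}$. So $f_a^*$ selects a singular string of length $\ell_a$.
Unselected strings keep their labels.

The string selected by $f_a^*$ gets the colabel $-1$. For $a>h$ this is restored
to $0$ by $f_{a-1}^*$, as $\ell_{a-1}\le\ell_a$. For $a=h$ it is restored by
$S$, which adds $\chi(i\ge t)$ to $P_i^{(h)}$, provided that $\ell_h+1\ge t$.
This inequality follows by induction on $t$. Indeed, if $t>1$, the right
neighbor $j'\ge j$ of $j$ has just lengthened strings at the indices
$h,\dots,j-1$. They are singular and their lengths weakly increase with the
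index, so the strings selected by $j$ are at least as long.
\end{proof}

The following theorem is due to Deka and Schilling \cite{DS}.

\begin{theorem}\label{thm:DS}
Let $z$ be a partial path.
\begin{enumerate}
\item If $f_az$ is a partial path, then $\phib(f_az)=f_a\phib(z)$.
\item $\eps_a(\phib(z))=\eps_a(z)$.
\end{enumerate}
\end{theorem}

\begin{proof}
We use induction on the number of letters. For a given number, (2) follows from
(1): it holds at the top of the $a$-string by Corollary \ref{cor:signs}, and it
descends to $z$ by \eqref{eq:inj}, since partial paths are closed under $e_a$.

For (1) write $z=jw$ and $x=\phib(w)$. By induction, Corollary \ref{cor:signs}
and \eqref{eq:weight}, we have $\kappa_a(x)=\varphi_a(w)$. The operator $f_a$
commutes with $S$ by \eqref{eq:f}, and with $f_c^*$ for $c\ne a$.

If $f_a$ acts on the letter $j$, then $j=a$ and $\varphi_a(w)=0$. Lemmas
\ref{lem:factor} and \ref{lem:commute}(2) give
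\[
\phib(f_az)=Sf_h^*\cdots f_{a-1}^*f_a^*x=Sf_h^*\cdots f_{a-1}^*f_ax
=f_a\phib(z).
\]
Otherwise $\varphi_a(w)\ge1+\chi(j=a+1)$, and
$\phib(f_az)=Sf_h^*\cdots f_{j-1}^*f_ax$ by induction. We must move $f_a$ to the
left. The only obstacle is a factor $f_a^*$, which occurs if $h\le a<j$. In that
case let $y=f_{a+1}^*\cdots f_{j-1}^*x$. Passing from $x^{(a)}$ to $y^{(a)}$
changes no label and lowers no colabel, so $\eps_a(y)=\eps_a(x)$ and
$\eps_a^*(y)=0$. Therefore
\[
\kappa_a(y)=\varphi_a(w)+\chi(j>a+1)\ge2,
\]
and Lemma \ref{lem:commute}(3) applies to $y$.
\end{proof}

\section{Crystals of type $\Dt$, $\At$ and $\Cn$}\label{sec:virtual}

\subsection{The virtual crystal $V^{r,1}$}
We recall the definitions of \cite[Section 6]{OSS}. Each type determines two
numbers:
\[
\begin{array}{c|cccc}
&\Dt&\At&\Atd&\Cn\\ \hline
\gamma&1&2&1&2\\
\gamma'&1&1&2&2
\end{array}
\]
The virtual lowering operators are
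\[
F_0=f_0^{\gamma'},\qquad F_a=f_af_{2n-a}\quad(0<a<n),\qquad F_n=f_n^{\gamma},
\]
and the raising operators $E_a$ are formed in the same way from the $e_a$. For
$0<a<n$ the nodes $a$ and $2n-a$ are not adjacent, so their operators commute
and do not affect each other's string lengths. For $1\le r\le n$ put
\[
\Vh^{r,1}=\begin{cases}
B^{n,1}&\text{if $r=n$ in type $\Dt$,}\\
B^{n,2}&\text{if $r=n$ in type $\Cn$,}\\
B^{2n-r,1}\otimes B^{r,1}&\text{otherwise.}
\end{cases}
\]
The virtual crystal $V^{r,1}$ is the subset of $\Vh^{r,1}$ generated from the
vacuum by the $E_a$ and $F_a$ with $0\le a\le n$.

Call a path $b$ \emph{aligned} if
\begin{equation}\label{eq:aligned}
\eps_a(b)=\eps_{2n-a}(b)\quad\text{for $0<a<n$},\qquad\text{and}\qquad
\gamma\mid\eps_n(b).
\end{equation}
The next proposition is also contained in \cite[Section 6]{OSS}, and the
reflection and rotation in its proof are used there as well. We give a direct
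argument that needs no description of the elements of $V^{r,1}$.

\begin{prop}\label{pp:V}\mbox{}
\begin{enumerate}
\item Every $b\in V^{r,1}$ satisfies \eqref{eq:aligned}, and also
\eqref{eq:aligned} with $\varphi$ in place of $\eps$.
\item If $\Vh^{r,1}$ has two factors, then $v_k\in V^{r,1}$ if and only if $k=r$
or $\gamma'=1$.
\end{enumerate}
\end{prop}

\begin{proof}
On a tensor product of two columns, $e_0^2$ is defined exactly when both columns
contain $1$ and neither contains $2n$. It deletes the $1$ from the top of each
column and appends $2n$ at the bottom. The same rule holds on $B^{n,2}$. There
the condition is necessary by weight, and the action is read off from
$e_0=\psi e_{2n-1}\psi^{-1}$, where $\psi^{-1}$ deletes the letters $1$,
rectifies, lowers each entry by one and fills the vacated cells with $2n$
\cite{Sh}. So cutting a tableau into its columns commutes with the virtual
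operators of type $\Cn$, and in this proof we may replace $B^{n,2}$ by
$B^{n,1}\otimes B^{n,1}$. The rule also shows that
\begin{equation}\label{eq:tableau}
\parbox{.83\textwidth}{the pairs of columns that form a tableau are closed under
$e_0^2$ and $f_0^2$, as they are under the classical operators.}
\end{equation}

(1) The map $c\mapsto\{2n+1-j\mid j\notin c\}$ on columns turns $f_a$ into
$f_{2n-a}$ for all $a\in\Z/2n\Z$. Apply it to each factor. If there are two
factors, follow it by the combinatorial $R$-matrix, which is an isomorphism
$B^{r,1}\otimes B^{2n-r,1}\to B^{2n-r,1}\otimes B^{r,1}$ of affine crystals
\cite{NY}. The resulting bijection fixes the vacuum, by weight, and commutes
with the virtual operators. So it fixes every $b\in V^{r,1}$, and hence
$\eps_a(b)=\eps_{2n-a}(b)$ and $\varphi_a(b)=\varphi_{2n-a}(b)$.

Let $\gamma=2$. Adding $n$ to all letters modulo $2n$ turns $E_n,F_n$ into
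$e_0^2,f_0^2$, and the other virtual operators into products of classical ones.
It turns the vacuum into a tableau, because the right column is a subset of the
left one. By \eqref{eq:tableau} it turns every $b\in V^{r,1}$ into a tableau. As
$n+1$ becomes the smallest letter, it occurs in the left column of $b$ if it
occurs at all. Moreover the letters $n$ and $n+1$ occur twice in total in $b$,
since this holds for the vacuum and is preserved by the virtual operators. So
$(\eps_n(b),\varphi_n(b))$ is $(0,2)$, $(0,0)$ or $(2,0)$, according as $n+1$
occurs zero, one or two times.

(2) The path $v_r$ is the vacuum. If $\gamma'=2$, then $V^{r,1}$ consists of
tableaux by \eqref{eq:tableau}. For $k<r$ the path $v_k$ is not a tableau, since
its row $k+1$ reads $r+1,k+1$. If $\gamma'=1$, then
$v_{k-1}=E_{k-1}\cdots E_1E_0v_k$ for $1\le k\le r$. Indeed, every operator acts
on the left column: $E_0$ replaces $1$ by $2n$, and $E_a$ replaces $a+1$ by $a$
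and $2n+1-a$ by $2n-a$.
\end{proof}

\subsection{Tensor products}
From now on $R$ is a list of single columns of heights $r_1,\dots,r_L\le n$. Put
\[
V_R=V^{r_L,1}\otimes\dots\otimes V^{r_1,1}\ \subset\
\Vh_R=\Vh^{r_L,1}\otimes\dots\otimes\Vh^{r_1,1},
\]
and define the list of rectangles $\Rt$ by $\Vh_R=B_{\Rt}$. Call a subset of
$\Vh_R$ \emph{stable} if its elements are aligned and it is closed under $E_a$
and $F_a$ for $1\le a\le n$.

\begin{lemma}\label{lem:stable}
The set $V_R$ is stable. Two stable sets with the same highest paths are equal.
\end{lemma}

\begin{proof}
By Proposition \ref{pp:V}(1), the $a$-signature and the $(2n-a)$-signature of an
element of $V_R$ agree factor by factor, and each factor contributes its
$n$-signs in blocks of $\gamma$. So the element is aligned, and each virtual
operator acts within a single factor $V^{r_i,1}$. Thus $V_R$ is stable.

If an aligned path is not highest, then some $E_a$ with $1\le a\le n$ is defined
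on it. So a stable set is generated from its highest paths by $F_1,\dots,F_n$.
\end{proof}

In particular the set $\Path(V_R)$ of elements of $V_R$ killed by
$E_1,\dots,E_n$ is the set of highest paths in $V_R$.

\section{Folded rigged configurations}\label{sec:main}

\subsection{Main theorem}
A labeled configuration $x$ is \emph{symmetric} if $x^{(a)}=x^{(2n-a)}$ for all
$a$. It is \emph{folded} if it is symmetric and every string $(i,p)$ of
$x^{(n)}$ satisfies the following parity condition:
\[
\begin{array}{c|c|c|c}
\Dt&\At&\Atd&\Cn\\ \hline
\text{none}&\text{$p$ even}&\text{$p-i$ even}&\text{$i$ and $p$ even}
\end{array}
\]
For the types $\Dt$, $\At$ and $\Cn$ the following statement is
\cite[Theorem 7.1]{OSS}.

\begin{theorem}\label{thm:main}
Let $R$ be a list of single columns and $V_R$ the virtual crystal of type $\Dt$,
$\At$, $\Atd$ or $\Cn$. Then $\phib$ maps $\Path(V_R)$ bijectively onto the set
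of folded rigged configurations in $\RC(\Rt)$.
\end{theorem}

\subsection{Proof of Theorem \ref{thm:main}}
Define $F_1,\dots,F_n$ on labeled configurations by the same formulas as on
paths. For the next lemma compare \cite{S2,SSc}.

\begin{lemma}\label{lem:folded}
For $1\le a\le n$, a labeled configuration $x$ is folded if and only if $F_ax$
is folded.
\end{lemma}

\begin{proof}
We use \eqref{eq:f} and ignore the rectangles. The operator $F_a$ is injective
and commutes with the reversal $x^{(c)}\leftrightarrow x^{(2n-c)}$. So $x$ is
symmetric if and only if $F_ax$ is, and we may assume that both are.

If $a<n$, then $f_a$ and $f_{2n-a}$ select equal lengths, so each label in
$x^{(n)}$ changes by $0$ or $2$.

The operator $f_n$ adds $(1,-1)$ to the selected string and leaves the other
strings of $x^{(n)}$ unchanged modulo $2$. This settles the case $a=n$,
$\gamma=1$. Let $\gamma=2$, so that the parity condition requires even labels,
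and let the first $f_n$ select $(k,p)$. If $x$ is folded, the strings of
$x^{(n)}$ longer than $k$ have labels at least $p+2$, so $(k+1,p-1)$ is the only
string of least label in $(f_nx)^{(n)}$. If $f_n^2x$ is folded, the least label
$p-2$ of $(f_n^2x)^{(n)}$ is even, so the string with the odd label $p-1$ cannot
have been passed over by the second $f_n$. In either case the same string is
selected twice, and $x^{(n)}$ does not change modulo $2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $Y_R$ be the set of all $b\in\Vh_R$ for which $\phib(b)$ is folded. By
Theorem \ref{thm:KSS} it suffices to prove $Y_R=V_R$. We use induction on $L$,
the case $L=0$ being trivial.

The elements of $Y_R$ are aligned by Theorem \ref{thm:DS}(2). By Theorem
\ref{thm:DS}(1) and Lemma \ref{lem:folded}, $Y_R$ is closed under $E_a$ and
$F_a$ for $1\le a\le n$. So $Y_R$ is stable, and by Lemma \ref{lem:stable} we
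need only compare highest paths. Let $b\otimes v\in\Vh_R$ be highest, with
$v\in\Vh^{r,1}$ and $r=r_1$. We claim that
\begin{equation}\label{eq:claim}
\phib(b\otimes v)\text{ is folded}\iff
\phib(b)\text{ is folded and }v\in V^{r,1}.
\end{equation}
By induction the right side says that $b\otimes v\in V_R$, so the claim finishes
the proof.

Suppose that $\Vh^{r,1}$ has two factors, so that $v=v_k$ for some $k$. By
Lemmas \ref{lem:vacuum} and \ref{lem:right}, $\phib(b\otimes v)^{(a)}$ arises
from $\phib(b)^{(a)}$ by adding $\chi(a=k)+\chi(a=2n-k)$ to the label of each
nonempty string and adjoining $d_a$ strings $(1,0)$. These changes are
reversible and symmetric under $a\leftrightarrow2n-a$. At $a=n$ the labels
change by $0$ or $2$, and $d_n=r-k$. The string $(1,0)$ satisfies the parity
condition exactly when $\gamma'=1$. So \eqref{eq:claim} follows from Proposition
\ref{pp:V}(2).

Otherwise $v$ is the vacuum of $B^{n,1}$ or $B^{n,2}$ and lies in $V^{n,1}$. By
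Lemma \ref{lem:vacuum} only the labels at $a=n$ change. In type $\Dt$ they are
subject to no condition. In type $\Cn$ a string of length $i$ gains $\min(i,2)$,
which is even whenever $i$ is. Again \eqref{eq:claim} holds.
\end{proof}

\begin{example}
Take type $C_2^{(1)}$ and $r_1=r_2=1$. Let $v=\{1,2,3\}\otimes\{1\}$ and
$b=F_1F_2F_1v=\{2,3,4\}\otimes\{4\}$. The nonempty strings are as follows.
\[
\begin{array}{c|ccc}
x&x^{(1)}&x^{(2)}&x^{(3)}\\ \hline
\phib(F_1v)&(1,-1)&&(1,-1)\\
\phib(F_2F_1v)&(1,0)&(2,-2)&(1,0)\\
\phib(b)&(2,-1)&(2,0)&(2,-1)\\
\phib(b\otimes v)&(2,0)&(2,0)&(2,0)
\end{array}
\]
The first three lines come from \eqref{eq:f} and the last from Lemma
\ref{lem:vacuum}. Every line is folded. Reading the highest path $b\otimes v$
letter by letter gives the same final line, but passes through configurations
that are not folded.
\end{example}

\end{document}
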